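\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\ct}{ct}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gf}{\mathring{\mathfrak{g}}}
\newcommand{\Wf}{\mathring{W}}
\newcommand{\ck}{\hat{\boldsymbol{\mu}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qp}[1]{(#1;q)_\infty}

\begin{document}

\title[Affine Hall-Littlewood functions of arbitrary level]{Affine Hall-Littlewood functions of arbitrary level and a matrix identity of Cherednik-Macdonald-Mehta type}
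\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain closed formulas for the affine Hall-Littlewood functions and the $t$-string functions of all untwisted affine Kac-Moody algebras, at all positive levels. They follow from an extension of Cherednik's Macdonald-Mehta constant term identity to theta functions of arbitrary level. The product side still has one factor for each positive root and each positive integer, but the factors are now explicit finite matrices made of $1\times1$ and $2\times2$ blocks. We also show that the known list of product formulas for principal specializations in type $A_1^{(1)}$ is complete.
\end{abstract}

\maketitle

\section{Introduction}

Fix an untwisted affine Kac-Moody algebra $\g$, with underlying simple Lie algebra $\gf$ of rank $\ell$. Each dominant integral weight of $\g$ carries a Hall-Littlewood function, which is a Weyl-Kac character at $t=0$ and an orbit sum at $t=1$ \cite{fgt,vis1}. Up to normalization, these are the spherical functions of $p$-adic loop groups \cite{bkp}. Expanding characters in terms of them gives the affine Kostka-Foulkes polynomials, whose coefficients are nonnegative at positive level \cite{slofstra}. The generating series of these polynomials along the null root are the {\em $t$-string functions}. At $t=1$ they are the string functions of Kac and Peterson \cite{kp}.

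When $\gf$ is simply laced and the level is $1$, all these functions are known, thanks to Cherednik's Macdonald-Mehta identity \cite{dmmc,vis1}:
\begin{equation}\label{cmm}
\ct(\Theta\,\ck)=\prod_{\alpha>0}\ \prod_{n\ge1}\frac{1-t^{h_\alpha}q^n}{1-t^{h_\alpha+1}q^n}.
\end{equation}
Here $\Theta$ is the theta function of the root lattice, $\ck$ is the Cherednik kernel, $\alpha$ runs over the positive roots of $\gf$, and $h_\alpha$ is the height of $\alpha^\vee$.

Much less is available at higher level. Viswanath \cite{vis2} found product formulas for $A_1^{(1)}$ at levels $2$ and $4$. He asked whether such results extend to other untwisted algebras, and what part the double affine Hecke algebra (DAHA) plays in them. Sharma and Viswanath \cite{sv} wrote each $t$-string function of $A_1^{(1)}$ as a constant term involving an indefinite theta series. Cherednik and Ma \cite{cherma} developed the DAHA theory of these functions at any level. Cherednik and Feigin \cite{cherfei} and Cherednik and Kato \cite{cherkato} obtained multiple sums for products of level $1$ theta functions, mainly at $t=0$, by iterating the level $1$ identities.

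In this article we extend \eqref{cmm} to every untwisted $\g$, every level $k\ge1$ and every Weyl group invariant theta function. To each pair $(\alpha,n)$ we attach an explicit matrix indexed by the finite group $P/kQ^\vee$, where $P$ and $Q^\vee$ are the weight and coroot lattices of $\gf$. Let $\Pi(t)$ be the ordered product of these matrices. We prove that the level $k$ constant terms are given by $\Pi(t)^{-1}$. It follows that, on invariant vectors,
\[
\frac{\qp{tq}^{\ell}}{\qp{q}^{\ell}}\,\Pi(t)
\qquad\text{and}\qquad
\frac{1}{\qp{tq}^{\ell}}\,\Pi(t)^{-1}\,\Pi(0)
\]
are, respectively, the matrix that expands the Hall-Littlewood functions in orbit sums and the matrix of $t$-string functions. In the simply laced case at level $1$ the factors are scalars, and we recover \eqref{cmm}.

The proof does not use summation theorems. We realize the level $k$ polynomial representation of the DAHA by truncated Demazure-Lusztig operators. These operators are due to Sahi, Stokman and Venkateswaran \cite{ssv}; in our module the affine generator also translates the exponents. In this realization each of Cherednik's intertwiners \cite{cherint} acts by one of our matrices. Applying them along a gallery of alcoves, in the manner of Ram and Yip \cite{ramyip}, computes constant terms with a nonsymmetric Macdonald polynomial inserted. We then let the degree of that polynomial tend to infinity.

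Section \ref{prelim} sets up the notation and defines the matrices. Section \ref{daha} carries out the computation in the DAHA. The main results, theorems \ref{main} and \ref{hlthm}, are in \S\ref{mainthms}. That section also works out examples and, in proposition \ref{complete}, settles the question raised in \cite[Remark 1]{vis2}. The standard facts about the DAHA on which we rely are stated in the appendix.

\section{Hall-Littlewood functions and theta functions}\label{prelim}

\subsection{}
The letters $P$, $Q$, $Q^\vee$ will always denote the weight, root and coroot lattices of $\gf$. We write $\alpha_1,\dots,\alpha_\ell$ for its simple roots, $Q^+$ for the monoid they generate, $\theta$ for its highest root, $\rho$ for half the sum of its positive roots, and $\Wf$ for its Weyl group, with reflections $r_\alpha$. The notation $\alpha>0$ means that $\alpha$ is a positive root of $\gf$. The form on $V=P\otimes\mathbb{R}$ is normalized by $(\theta,\theta)=2$. Thus $\alpha^\vee=2\alpha/(\alpha,\alpha)\in Q$, and $h_\alpha=(\alpha^\vee,\rho)$. As in \cite{kac}, $\g$ has null root $\delta$, additional simple root $\alpha_0=\delta-\theta$, basic weight $\Lambda_0$, and Weyl group $W=\langle r_0,\dots,r_\ell\rangle$. We put $q=e^{-\delta}$ and $\qp{a}=\prod_{n\ge0}(1-aq^n)$.

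Fix a level $k\ge1$ and set
\[
k_\alpha=\frac{2k}{(\alpha,\alpha)},\qquad X=P/kQ^\vee,\qquad
P_k^+=\{\mu\in P \text{ dominant}:(\mu,\theta)\le k\}.
\]
Then $k\alpha^\vee=k_\alpha\alpha$ and $k_\alpha\le 3k$, and $P_k^+$ is a set of representatives for the $\Wf$-orbits on $X$. Let $\tau=t^{1/2}$ and $\K=\Q(\tau)((q^{1/N}))$, where $N$ is chosen so that $N(P,P)\subset 2k\Z$. All limits are $q$-adic.

Let $\cF$ be the space of functions $X\to\K$. Its invariant part $\cF^{\Wf}$ has as a basis the indicator functions $\one_\mu$ of the orbits, $\mu\in P_k^+$. For $\nu\in P$ and $f\in\cF^{\Wf}$, put
\[
\nu^\sharp=\nu+k\Lambda_0-\frac{|\nu|^2}{2k}\,\delta,\qquad
\Theta_f=\sum_{\nu\in P}f(\nu)\,e^{\nu^\sharp}
=e^{k\Lambda_0}\sum_{\nu\in P}f(\nu)\,q^{|\nu|^2/2k}e^{\nu}.
\]
The $\Theta_f$ are the $W$-invariant theta functions of level $k$. In particular, $\Theta_{\one_\mu}$ is the orbit sum of $\mu^\sharp$, and every character of an irreducible integrable highest weight module of level $k$ is, up to a power of $q$, some $\Theta_f$ \cite[Chapter 12]{kac}.

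\subsection{}
The Cherednik kernel is $\ck=\ck_-\ck_+$, where
\[
\ck_-=\prod_{\alpha>0}\frac{\qp{e^{-\alpha}}}{\qp{te^{-\alpha}}},\qquad
\ck_+=\prod_{\alpha>0}\frac{\qp{qe^{\alpha}}}{\qp{tqe^{\alpha}}}.
\]
It is expanded as a power series in $e^{-\alpha_0},\dots,e^{-\alpha_\ell}$. Let $\tilde\Delta=\ck\,\qp{q}^\ell/\qp{tq}^\ell$. The constant term $\ct$ of a series is its coefficient of $e^0$, with $q$ treated as a scalar. For $f\in\cF^{\Wf}$, we define $\tilde f\in\cF^{\Wf}$ by
\[
\tilde f(\mu)=\ct\big(e^{-\mu^\sharp}\,\Theta_f\,\ck\big)\qquad(\mu\in P_k^+).
\]
Our aim is to compute the map $f\mapsto\tilde f$.

For a dominant integral weight $\Lambda$ of $\g$, let $\chi_\Lambda$ be the irreducible character and $W_\Lambda(t)$ the Poincar\'e polynomial of the stabilizer. The Hall-Littlewood function is
\[
P_\Lambda(t)=W_\Lambda(t)^{-1}\sum_{w\in W}w\big(e^\Lambda\tilde\Delta^{-1}\big).
\]
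It satisfies $P_\Lambda(0)=\chi_\Lambda$. The $t$-string functions $c^\lambda_\mu$, for $\lambda,\mu\in P_k^+$, are defined by the first equation below, and the second is \cite[(5.8)]{vis1}:
\begin{equation}\label{tsf}
\chi_{\lambda^\sharp}=\sum_{\mu\in P_k^+}c^\lambda_\mu(t,q)\,P_{\mu^\sharp}(t),\qquad
c^\lambda_\mu(t,q)=\ct\big(e^{-\mu^\sharp}\,\tilde\Delta\,\chi_{\lambda^\sharp}\big).
\end{equation}
They differ from the series $a^\lambda_\mu$ of \cite{vis1,vis2} only by powers of $q$.

\subsection{}
We now define the matrices. For $\eta\in V$, let
\[
d(\eta)=\sum_{\beta>0}\Big\lfloor\frac{(\eta,\beta)}{k}\Big\rfloor .
\]
Clearly
\begin{equation}\label{dper}
d(\eta+k\beta)=d(\eta)+2(\beta,\rho)\qquad(\beta\in Q^\vee).
\end{equation}
For $\alpha>0$ and $n\ge1$, the {\em wall} $(\alpha,n)$ is the hyperplane $\{p\in V:(p,\alpha^\vee)=n\}$. A point $p$ on it is {\em generic} if $(p,\beta^\vee)\notin\Z$ for all other $\beta>0$. Given such a $p$ and $\nu\in P$, define $m=m_p(\nu)$ and $D_p(\nu)$ by
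\begin{gather*}
m\equiv(\nu,\alpha^\vee)+n \pmod{k_\alpha},\qquad 1\le m\le k_\alpha,\\
D_p(\nu)=d(\nu+p)-d(\nu+p-m\alpha).
\end{gather*}
Both depend only on the class of $\nu$ in $X$.

\begin{lemma}\label{odd}
If $m=k_\alpha$, then $D_p(\nu)=2h_\alpha$. Otherwise $D_p(\nu)$ is a positive odd integer.
\end{lemma}

\begin{proof}
The first statement is \eqref{dper}. Let $m<k_\alpha$, $\eta=\nu+p$ and $\eta'=\eta-m\alpha$. Then $\eta'\in r_\alpha\eta+\Z k\alpha^\vee$, and no $(\eta,\beta)/k$ or $(\eta',\beta)/k$ is an integer. Hence the numbers
\[
x_\beta=\lfloor(\eta,\beta)/k\rfloor-\lfloor(\eta',\beta)/k\rfloor
\]
satisfy $x_{r_\alpha\beta}=-x_\beta=x_{-\beta}$ for every root $\beta$. In $D_p(\nu)=\sum_{\beta>0}x_\beta$, the terms with $r_\alpha\beta>0$ therefore cancel. The other positive roots have $(\beta,\alpha)>0$, so $x_\beta\ge0$. They are permuted by the involution $\beta\mapsto-r_\alpha\beta$, which preserves $x_\beta$ and fixes only $\alpha$. Finally $x_\alpha=1$.
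\end{proof}

Put $z=t^{h_\alpha}q^n$ and define an operator $R_p$ on $\cF$ by
\begin{equation}\label{R}
(R_pf)(\nu)=f(\nu)+\frac{1-t}{1-z}\;t^{\lfloor D_p(\nu)/2\rfloor}\,q^{nm/k_\alpha}\,f(\nu-m\alpha).
\end{equation}
The map $\nu\mapsto\nu-m\alpha$ is an involution of $X$. At a fixed point $m=k_\alpha$, and $R_p$ multiplies by $(1-tz)/(1-z)$. On a two-element orbit the two values of $m$ add up to $k_\alpha$ and those of $D_p$ add up to $2h_\alpha$. So $R_p$ has there a $2\times2$ block with ones on the diagonal and determinant $(1-tz)(1-z/t)/(1-z)^2$. Thus $R_p^{-1}$ is as explicit as $R_p$. By lemma \ref{odd}, the entries of $R_p$ lie in $\Z[t][[q^{1/N}]]$, and
\begin{equation}\label{small}
R_p\equiv 1\pmod{q^{\,n/3k}}.
\end{equation}

\subsection{}\label{products}
Choose $\xi\in V$ such that the numbers $(\xi,\alpha_i^\vee)$, $1\le i\le \ell$, are positive and linearly independent over $\Q$. The ray $\mathbb{R}_{>0}\,\xi$ meets the wall $(\alpha,n)$ at the generic point $n\xi/(\xi,\alpha^\vee)$. List these points as $p_1,p_2,\dots$ by increasing distance from the origin, and set
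\[
\Pi=\Pi(t)=\cdots R_{p_3}R_{p_2}R_{p_1}.
\]
By \eqref{small} the product converges and is invertible.

We also need finite products. The hyperplanes $(\cdot,\alpha^\vee)\in\Z$ cut $V$ into alcoves. Let $A$ be the alcove on which $0<(\cdot,\alpha^\vee)<1$ for all $\alpha>0$. If $\gamma\in P$ is dominant, a minimal gallery from $A$ to $A+\gamma$ crosses exactly the walls $(\alpha,n)$ with $n\le(\gamma,\alpha^\vee)$. Given such a gallery, choose a generic point in each facet that it crosses. Let $\Pi_\gamma$ be the product of the corresponding operators $R_p$, with the first one on the right. Note that $R_p$ depends only on the facet containing $p$.

\section{The double affine Hecke algebra at level $k$}\label{daha}

\subsection{}
Let $\cH$ be the Hecke algebra of $W$ over $\K$, with $(T_i-\tau)(T_i+\tau^{-1})=0$. The DAHA $\HH$ is generated by $\cH$ and $\K[P]$, subject to
\begin{equation}\label{cross}
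T_ie^\gamma-e^{r_i\gamma}T_i=(\tau-\tau^{-1})\,\frac{e^\gamma-e^{r_i\gamma}}{1-e^{-\alpha_i}}
\qquad(0\le i\le\ell,\ \gamma\in P).
\end{equation}
It acts on $\K[P]$, and also on $\cV=e^{-k\Lambda_0}\K[P]$, by multiplication and by the Demazure-Lusztig operators
\[
T_i=\tau+\frac{\tau^{-1}-\tau e^{-\alpha_i}}{1-e^{-\alpha_i}}\,(r_i-1).
\]
Let $*$ be the anti-involution of $\HH$ fixing every $T_i$ and $e^\gamma$. We regard $\K[P]$ as a right module through $g\cdot h=h^*g$.

Fix $f\in\cF^{\Wf}$, and for $x\in\cV$ and $g\in\K[P]$ put $\langle x,g\rangle=\ct(xg\,\Theta_f\,\ck)$. Then
\begin{equation}\label{adj}
\langle hx,g\rangle=\langle x,g\cdot h\rangle\qquad(h\in\HH).
\end{equation}
This is clear for $h=e^\gamma$. For $h=T_i$, let $\ck_i$ be $\ck$ with the factor belonging to $\alpha_i$ removed. The difference of the two sides is
\[
\tau^{-1}\ct\Big(\big((r_ix)\,g-x\,(r_ig)\big)\,\Theta_f\,\ck_i\Big).
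\]
It vanishes because $\Theta_f\ck_i$ is $r_i$-invariant and the other factor is anti-invariant.

\subsection{}
We shall use the dual presentation of $\HH$. The group $W'=\Wf\ltimes P$ acts on $V$, and $\sigma_\gamma$ denotes translation by $\gamma$. It acts on affine functions by $wb=b\circ w^{-1}$. We write $b=\beta+n$ for the function $v\mapsto(v,\beta)+n$, where $\beta\in Q^\vee$ and $n\in\Z$.

The affine roots of $W'$ are the functions $a=\pm\alpha^\vee+n$, and for these we set $k_a=k_\alpha$. The simple ones are $a_i=\alpha_i^\vee$ for $i\ge1$ and $a_0=1-\vartheta^\vee$, where $\vartheta^\vee$ is the highest coroot. Let $s_i$ be the reflection in $a_i$. The letter $\pi$ will denote an element of $W'$ stabilizing $A$. Let $\cH'$ be the extended Hecke algebra of $W'$, with generators $T'_i$, $\pi$ and standard basis $T'(w)$. By fact (A1) of the appendix, $\HH$ is generated by $\cH'$ and commuting elements $Z^b$. We abbreviate $Z_i=Z^{a_i}$ and $k_i=k_{a_i}$.

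Let $\cU$ be the $\K$-vector space with basis $u_v$, $v\in P$. For $b=\beta+n$, define
\begin{gather}
Z^bu_v=q^{\,b(v)-k|\beta|^2/2}\,u_{v-k\beta},\qquad \pi u_v=u_{\pi v},\label{Zact}\\
T'_iu_v=\kappa\,u_{s_iv}+(\tau-\tau^{-1})\,\frac{1-Z_i^{\lceil a_i(v)/k_i\rceil}}{1-Z_i}\,u_v.\label{Tact}
\end{gather}
Here $\kappa=\tau$ if $k_i$ divides $a_i(v)$, and $\kappa=1$ otherwise. Formula \eqref{Tact} is modeled on \cite[Theorem 1.1]{ssv}. If $a_i(v)=-k_i$, then $Z_i^{-1}u_v=u_{s_iv}$. So for $|a_i(v)|\le k_i$ it reads
\begin{equation}\label{table}
T'_iu_v=\begin{cases}
\tau^{-1}u_{s_iv}&\text{if }a_i(v)=-k_i,\\
u_{s_iv}&\text{if }-k_i<a_i(v)<0,\\
\tau u_v&\text{if }a_i(v)=0,\\
\kappa\,u_{s_iv}+(\tau-\tau^{-1})u_v&\text{if }0<a_i(v)\le k_i.
\end{cases}
\end{equation}

\begin{lemma}\label{module}
Formulas \eqref{Zact} and \eqref{Tact} make $\cU$ an $\HH$-module.
\end{lemma}

\begin{proof}
We check the relations in (A1). Directly from \eqref{Zact}, $Z^bZ^{b'}=Z^{b+b'}$, and for $w\in W'$ the map $u_v\mapsto u_{wv}$ conjugates $Z^b$ into $Z^{wb}$. This gives the relations involving $\pi$.

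Next write $s_ib=b-Ma_i$. Replacing $v$ by $v-k\beta$ lowers $a_i(v)$ by $Mk_i$. It therefore preserves $\kappa$ and lowers $j=\lceil a_i(v)/k_i\rceil$ by $M$. Hence
\[
(T'_iZ^b-Z^{s_ib}T'_i)\,u_v=(\tau-\tau^{-1})\,Z^b\,\frac{(1-Z_i^{j-M})-Z_i^{-M}(1-Z_i^{j})}{1-Z_i}\,u_v,
\]
which is the cross relation \eqref{cross2}.

It remains to prove the quadratic and braid relations among the $T'_i$, $i\in J$, for each proper subset $J$ of $\{0,\dots,\ell\}$. The $a_i$, $i\in J$, generate a finite root system $\Phi$, whose members vanish at some common point $o\in V$. Call $v\in P$ {\em small} if $|a(v)|\le k_a$ for all $a\in\Phi$. If $a\in\Phi$ has gradient $\beta$, then
\[
|v-k\beta-o|^2-|v-o|^2=2k\,(k_a-a(v)).
\]
So a point of a coset $v+kQ^\vee$ nearest to $o$ is small. Thus the span $\cU_0$ of the $u_v$ with $v$ small generates $\cU$ over the algebra $\K[Z]$ spanned by the $Z^b$.

For small $v$, let $\bar u_v=\tau^{\epsilon}u_v$, where $\epsilon$ is the number of positive $a\in\Phi$ with $a(v)=-k_a$. By \eqref{table}, for $i\in J$ the vector $T'_i\bar u_v$ equals
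\[
\bar u_{s_iv},\qquad \tau\bar u_v,\qquad\text{or}\qquad \bar u_{s_iv}+(\tau-\tau^{-1})\bar u_v,
\]
according as $a_i(v)$ is negative, zero or positive. These are the formulas for the parabolic modules \cite{deodhar} of the finite Hecke algebra $\cH'_J$. So $\cU_0$ is an $\cH'_J$-module.

Induce it to the subalgebra of $\HH$ generated by $\cH'_J$ and $\K[Z]$. By (A1) the result is $\K[Z]\otimes\cU_0$. The natural surjection from this module to $\cU$ commutes with each $T'_i$, $i\in J$, because the cross relation holds on both sides. The remaining relations therefore pass to $\cU$.
\end{proof}

\subsection{}
We next identify $\cU$ with $\cV$. Put $y_\nu=\tau^{d(\nu)}u_{-\nu}$, and let $l(w)$ denote length.

\begin{proposition}\label{iso}
The map $\Psi:\cV\to\cU$, $e^{\gamma-k\Lambda_0}\mapsto e^\gamma u_0$, is an isomorphism of $\HH$-modules. For $\mu\in P_k^+$ and $w\in\Wf$,
\begin{equation}\label{alc}
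\Psi(e^{-\mu-k\Lambda_0})=y_\mu,\qquad T(w)\,y_\mu=\tau^{l(w)}y_{w\mu}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with \eqref{alc}. By (A1), $e^{-\mu}=T'(\sigma_\mu)^{-1}$. Apply this to $u_0$ one letter at a time. The steps correspond to the walls $(\alpha,n)$ with $n\le(\mu,\alpha^\vee)$, and at such a step the value $a_i(v)$ is $n\le k_\alpha$. By \eqref{table}, the step sends $u_v$ to $\kappa u_{s_iv}$. We have $\kappa=\tau$ exactly when $n=k_\alpha$, and this happens $d(\mu)$ times. So $e^{-\mu}u_0=y_\mu$.

Now let $i\ge1$ and $0\le(\nu,\alpha_i)\le k$. According as $(\nu,\alpha_i)$ is $0$, strictly between $0$ and $k$, or $k$, the vector $T_iu_{-\nu}$ is $u_{-r_i\nu}$ times $\tau$, $1$ or $\tau^{-1}$, while $d(\nu)-d(r_i\nu)$ is $0$, $1$ or $2$. In every case $T_iy_\nu=\tau y_{r_i\nu}$. Iterating along a reduced word gives the second formula in \eqref{alc}.

The map $\Psi$ is $\K[P]$-linear. By \eqref{cross}, it commutes with $T_i$ as soon as $\Psi(T_ix)=T_i\Psi(x)$ for a single monomial $x$. For $i\ge1$ we take $x=e^{-k\Lambda_0}$.

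For $i=0$, suppose first that some $\mu\in P_k^+$ has $(\mu,\theta)=k$, and take $x=e^{-\mu-k\Lambda_0}$. Then $T_0x=\tau x$. On the other side, \eqref{Ztheta}, \eqref{Zact}, \eqref{dper} and \eqref{alc} give
\[
T(r_\theta)T_0\,y_\mu=Z^{-\theta}y_\mu=\tau^{2(\theta,\rho)}y_{r_\theta\mu}=\tau\,T(r_\theta)\,y_\mu .
\]
So $T_0y_\mu=\tau y_\mu$, as required.

Such a $\mu$ exists unless $\gf=E_8$ and $k=1$, since the values of $(\cdot,\theta)$ on the fundamental weights include $1$ in all other types, and include $2$ and $3$ for $E_8$. In the remaining case take $x=e^{-\Lambda_0}$, for which $T_0x=\tau^{-1}q^{-1}e^{-\theta}x$. Here $e^\theta=T'_0T(r_\theta)$, so
\[
T(r_\theta)\,e^{-\theta}u_0=(T'_0)^{-1}u_0=\tau u_\theta,\qquad
T(r_\theta)\,T_0u_0=Z^{-\theta}u_0=q^{-1}u_\theta .
\]
Hence $T_0u_0=\tau^{-1}q^{-1}e^{-\theta}u_0$. Thus $\Psi$ is a homomorphism in all cases.

By \eqref{alc}, its image contains a basis vector from each class in $X$. It is stable under the $Z^b$, so $\Psi$ is onto. Finally, the coordinates of $e^\gamma u_0$ lie in $\Z[\tau^{\pm1},q^{\pm1}]$, and at $\tau=1$ this vector becomes $u_\gamma$. So these vectors are linearly independent.
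\end{proof}

From now on we identify $\cU$ and $\cV$.

\subsection{}\label{mac}
Fix a dominant $\gamma\in P$ and a minimal gallery $A=A_0,\dots,A_L=A+\gamma$. It corresponds to a reduced expression $\sigma_\gamma=s_{i_1}\cdots s_{i_L}\pi$, with $A_j=w_jA$ for $w_j=s_{i_1}\cdots s_{i_j}$. If step $j$ crosses the wall $(\alpha,n)$, then $w_{j-1}a_{i_j}=n-\alpha^\vee$, and we put $z_j=t^{h_\alpha}q^n$. Define elements of $\K[P]$ by
\[
g_0=1,\qquad g_j=g_{j-1}\cdot\Big(T'_{i_j}-\frac{\tau-\tau^{-1}}{1-z_j}\Big).
\]
Let $\zeta(\beta+n)=q^nt^{-(\beta,\rho)}$, so that $z_j=\zeta(w_{j-1}a_{i_j})$. Then
\begin{equation}\label{eigen}
g_j\cdot Z^b=\zeta(w_jb)\,g_j .
\end{equation}
For $j=0$ this follows from $1\cdot T_i=\tau$ and (A1). The induction step is immediate from \eqref{cross2}.

Let $E_\gamma$ be the nonsymmetric Macdonald polynomial of (A3). The following is the usual construction by intertwiners \cite{cherint,ramyip}. We give the argument in order to fix the normalization.

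\begin{lemma}\label{E}
We have $g_L\cdot\pi=E_\gamma$. The coefficients of $E_\gamma$ lie in $\Q(\tau)[[q]]$.
\end{lemma}

\begin{proof}
By \eqref{eigen} and (A3), $g_L\cdot\pi$ is a multiple of $E_\gamma$. It equals $1\cdot T'(\sigma_\gamma)=e^\gamma$ plus a combination of the vectors $1\cdot T'(w)$ with $w<\sigma_\gamma$ in the Bruhat order. We must show that these do not involve $e^\gamma$.

Let $x_\nu$ be the shortest element of the coset $\Wf\sigma_\nu$, so that $x_\gamma=\sigma_\gamma$. Let $B=\{\nu:x_\nu<\sigma_\gamma\}$, and let $Y$ be the span of the vectors $1\cdot T'(x_\nu)$, $\nu\in B$. For $w\in\Wf\sigma_\nu$, the vector $1\cdot T'(w)$ is a multiple of $1\cdot T'(x_\nu)$. Also, passing to shortest representatives preserves the Bruhat order. So $Y$ contains every $1\cdot T'(w)$ with $w<\sigma_\gamma$, and by (A2) it contains every $e^\nu$ with $\nu\in B$. As $\dim Y\le|B|$, these $e^\nu$ span $Y$. Since $\gamma\notin B$, the first claim follows.

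The second follows from the definition of the $g_j$, since by (A2) the action of $T'_i$ and $\pi$ on $\K[P]$ does not involve $q$.
\end{proof}

\subsection{}
We come to the central computation.

\begin{proposition}\label{finite}
For $f\in\cF^{\Wf}$, $\mu\in P_k^+$ and dominant $\gamma\in P$,
\[
\ct\big(e^{-\mu-k\Lambda_0}E_\gamma\,\Theta_f\,\ck\big)=q^{|\mu-\gamma|^2/2k}\,\big(\Pi_\gamma\tilde f\,\big)(\mu-\gamma).
\]
\end{proposition}

\begin{proof}
Keep the notation of \S\ref{mac}. For $\nu\in P$, let $d_j(\nu)$ be the constant value of $d$ on $\nu+A_j$; in particular $d_0(\nu)=d(\nu)$. Put
\[
F_j(\nu)=\big\langle u_{w_j^{-1}(-\nu)},\,g_j\big\rangle,\qquad
H_j(\nu)=q^{-|\nu|^2/2k}\,\tau^{d_j(\nu)}F_j(\nu).
\]
Apply \eqref{adj} and \eqref{eigen} with $b=w_j^{-1}\beta$, where $\beta\in Q^\vee$. By \eqref{Zact},
\[
F_j(\nu+k\beta)=q^{(\nu,\beta)+k|\beta|^2/2}\,t^{-(\beta,\rho)}F_j(\nu).
\]
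Together with \eqref{dper}, this shows that $H_j$ is a function on $X$.

We have $H_0(\nu)=q^{-|\nu|^2/2k}\langle y_\nu,1\rangle$. For $\mu\in P_k^+$ and $w\in\Wf$, equations \eqref{alc} and \eqref{adj} give
\[
\langle y_{w\mu},1\rangle=\langle y_\mu,1\rangle=\langle e^{-\mu-k\Lambda_0},1\rangle.
\]
Hence $H_0=\tilde f$.

Suppose that step $j$ crosses the wall $(\alpha,n)$ at the generic point $p$. We claim that $H_j=R_pH_{j-1}$. Write $i=i_j$, $z=z_j$ and
\[
M=(\nu,\alpha^\vee)+n=m_0+M'k_\alpha,\qquad 0\le m_0<k_\alpha .
\]
The point $v=w_j^{-1}(-\nu)$ satisfies
\[
a_i(v)=-M,\qquad s_iv=w_{j-1}^{-1}(-\nu),\qquad v=w_{j-1}^{-1}(-\nu+M\alpha).
\]
Since $g_{j-1}\cdot Z_i=zg_{j-1}$, equations \eqref{adj} and \eqref{Tact} give
\[
F_j(\nu)=\kappa\,F_{j-1}(\nu)+\frac{(\tau^{-1}-\tau)\,z^{-M'}}{1-z}\,F_{j-1}(\nu-M\alpha).
\]
Now $\nu-M\alpha\equiv\nu-m_0\alpha$ modulo $kQ^\vee$, and
\begin{gather*}
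\frac{|\nu-M\alpha|^2-|\nu|^2}{2k}=\frac{nM}{k_\alpha},\\
d_{j-1}(\nu-M\alpha)=d_{j-1}(\nu-m_0\alpha)-2M'h_\alpha .
\end{gather*}
The powers of $z$ therefore cancel, and
\begin{multline*}
H_j(\nu)=\kappa\,\tau^{d_j(\nu)-d_{j-1}(\nu)}H_{j-1}(\nu)\\
+\frac{1-t}{1-z}\;\tau^{d_j(\nu)-d_{j-1}(\nu-m_0\alpha)-1}\,q^{nm_0/k_\alpha}H_{j-1}(\nu-m_0\alpha).
\end{multline*}
If $m_0=0$, then $\kappa=\tau$ and $d_j(\nu)=d_{j-1}(\nu)+1$. So $H_{j-1}(\nu)$ is multiplied by
\[
t+\frac{1-t}{1-z}=\frac{1-tz}{1-z}.
\]
If $m_0>0$, then $\kappa=1$ and $m_0=m_p(\nu)$. Moreover $d_j(\nu)=d_{j-1}(\nu)=d(\nu+p)$ and $d_{j-1}(\nu-m_0\alpha)=d(\nu+p-m_0\alpha)$. The exponent of $\tau$ in the second term is then $D_p(\nu)-1$, which is $2\lfloor D_p(\nu)/2\rfloor$ by lemma \ref{odd}. In both cases we obtain \eqref{R}. Thus $H_L=\Pi_\gamma\tilde f$.

Finally, $\pi(-\mu)=w_L^{-1}(\gamma-\mu)$ and $d_L(\mu-\gamma)=d(\mu)$. By \eqref{alc} and lemma \ref{E},
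\begin{align*}
\langle e^{-\mu-k\Lambda_0},E_\gamma\rangle&=\tau^{d(\mu)}\langle\pi u_{-\mu},g_L\rangle=\tau^{d(\mu)}F_L(\mu-\gamma)\\
&=q^{|\mu-\gamma|^2/2k}H_L(\mu-\gamma).\qedhere
\end{align*}
\end{proof}

\section{Main theorems}\label{mainthms}

\subsection{The constant term identity}
To remove $E_\gamma$ from proposition \ref{finite}, we let $\gamma$ tend to infinity. By this we mean that $(\gamma,\alpha_i^\vee)\to\infty$ for each $i=1,\dots,\ell$.

\begin{lemma}\label{limit}
For $f\in\cF^{\Wf}$, as $\gamma\to\infty$ we have
\[
q^{-|\gamma|^2/2k}\ct\big(e^{-k\Lambda_0}E_\gamma\,\Theta_f\,\ck\big)-f(-\gamma)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Write $E_\gamma\ck=\sum_\nu G_\nu e^\nu$. By lemma \ref{E}, $G_\nu\in\Q(\tau)[[q]]$. The first term in the statement equals
\[
\sum_{\nu\in P} G_\nu\,f(-\nu)\,q^{(|\nu|^2-|\gamma|^2)/2k}.
\]
Let $\nu^+$ be the dominant weight in $\Wf\nu$. If $\nu\ne\gamma$ and $G_\nu\neq0$, then $\nu^+-\gamma\in Q^+\setminus\{0\}$ by (A3). Hence
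\[
|\nu|^2-|\gamma|^2=(\nu^+-\gamma,\,\nu^++\gamma)\ge\min_i\,(\alpha_i,\gamma),
\]
and the total contribution of these $\nu$ tends to $0$.

It remains to show that $G_\gamma\to1$. The series $e^{-\gamma}E_\gamma\ck_-$ involves only the $e^{-\beta}$ with $\beta\in Q^+$, and its constant term is $1$. It equals $e^{-\gamma}(E_\gamma\ck)\,\ck_+^{-1}$. We have $\ck_+^{-1}=\sum_{\beta\in Q^+}b_\beta e^\beta$, with $b_0=1$ and $b_\beta\to0$ as $|\beta|\to\infty$. Comparing constant terms,
\[
1=\sum_{\beta\in Q^+}b_\beta\,G_{\gamma-\beta}.
\]
For each fixed $\beta\ne0$, the weight $\gamma-\beta$ is eventually dominant, and then $G_{\gamma-\beta}=0$ by (A3). So $G_\gamma\to1$.
\end{proof}

We can now prove the Macdonald-Mehta identity at level $k$.

\begin{theorem}\label{main}
Let $\g$ be any untwisted affine Kac-Moody algebra and let $k\ge1$. For all $f\in\cF^{\Wf}$ we have $\tilde f=\Pi^{-1}f$. That is, for $\mu\in P_k^+$,
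\[
\ct\big(e^{-\mu^\sharp}\,\Theta_f\,\ck\big)=\big(R_{p_1}^{-1}R_{p_2}^{-1}R_{p_3}^{-1}\cdots f\big)(\mu).
\]
More generally, for every dominant $\gamma\in P$,
\[
\ct\big(e^{-\mu-k\Lambda_0}E_\gamma\,\Theta_f\,\ck\big)=q^{|\mu-\gamma|^2/2k}\,\big(\Pi_\gamma\Pi^{-1}f\big)(\mu-\gamma).
\]
\end{theorem}

\begin{proof}
Fix $\nu\in P$. For each $j$, choose $\gamma_j\in-\nu+kQ^\vee$ with $(\gamma_j,\alpha_i^\vee)\ge j$ for all $i$. The first $j$ walls $(\alpha,n)$ met by the ray of \S\ref{products} have $n\le j$. So they all separate $A$ from $A+\gamma_j$, and the gallery that they define extends to a minimal gallery from $A$ to $A+\gamma_j$.

The walls crossed by the extension are among those that the ray has not yet met. The least value of $n$ on such walls tends to infinity with $j$. By \eqref{small}, $\Pi_{\gamma_j}\to\Pi$. Proposition \ref{finite} with $\mu=0$ and lemma \ref{limit} now give
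\[
(\Pi\tilde f\,)(\nu)=\lim_{j\to\infty}\big(\Pi_{\gamma_j}\tilde f\,\big)(-\gamma_j)=f(\nu).
\]
This proves the first statement. The second follows from it and proposition \ref{finite}.
\end{proof}

In particular, $\Pi$ maps $\cF^{\Wf}$ onto itself, and its restriction to this space is independent of $\xi$. The individual factors need not preserve $\cF^{\Wf}$.

\subsection{Hall-Littlewood functions and $t$-string functions}

\begin{theorem}\label{hlthm}
For all $\lambda,\mu\in P_k^+$,
\begin{align}
P_{\mu^\sharp}(t)&=\frac{\qp{tq}^\ell}{\qp{q}^\ell}\,\sum_{\nu\in P}\big(\Pi(t)\one_\mu\big)(\nu)\;e^{\nu^\sharp},\label{Pformula}\\
c^\lambda_\mu(t,q)&=\frac{1}{\qp{tq}^\ell}\,\big(\Pi(t)^{-1}\,\Pi(0)\,\one_\lambda\big)(\mu).\label{cformula}
\end{align}
\end{theorem}

\begin{proof}
The matrix $(c^\lambda_\mu)$ has entries in $\Z[t]((q^{1/N}))$ and is the identity at $t=0$. So it is invertible over $\K$. By \eqref{tsf}, $P_{\mu^\sharp}(t)$ is therefore a $\K$-linear combination of characters, say $P_{\mu^\sharp}(t)=\Theta_f$, and
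\[
\ct\big(e^{-\nu^\sharp}\tilde\Delta\,\Theta_f\big)=\one_\mu(\nu)\qquad(\nu\in P_k^+).
\]
This means that $\tilde f=\qp{tq}^\ell\qp{q}^{-\ell}\,\one_\mu$, and theorem \ref{main} gives \eqref{Pformula}. Setting $t=0$ shows that $\chi_{\lambda^\sharp}$ is the theta function attached to $\qp{q}^{-\ell}\,\Pi(0)\one_\lambda$. Applying theorem \ref{main} to this function and using \eqref{tsf} gives \eqref{cformula}.
\end{proof}

At $t=0$ the second term of \eqref{R} survives only when $D_p(\nu)=1$. Expanding the product in \eqref{Pformula} gives a formula without signs for the ordinary string functions.

\begin{corollary}\label{paths}
For $\lambda,\mu\in P_k^+$,
\[
\qp{q}^{\ell}\;c^\lambda_\mu(1,q)=\sum\ \prod_{i=1}^{s}q^{\,n_im_i/k_{\beta_i}} .
\]
The sum is over the finite sequences $j_1>\dots>j_s\ge1$, $s\ge0$, with the following property. Let $(\beta_i,n_i)$ be the wall through $p_{j_i}$, and define elements of $X$ by $\nu_0=\mu$ and $\nu_i=\nu_{i-1}-m_i\beta_i$, where $m_i=m_{p_{j_i}}(\nu_{i-1})$. Then $D_{p_{j_i}}(\nu_{i-1})=1$ for all $i$, and $\nu_s\in\Wf\lambda$. \qed
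\end{corollary}

Path sums of this kind are familiar from solvable lattice models; compare regime II of \cite{abf} and the type $A$ formulas of \cite{hkkoty}.

\subsection{Level $1$}\label{levelone}
Let $k=1$. A long root has $k_\alpha=1$, so its factors $R_p$ are the scalars $(1-tz)/(1-z)$. If $\gf$ is simply laced, theorem \ref{main} is therefore Cherednik's identity \eqref{cmm}.

Now let $\gf$ be of type $B_\ell$, $\ell\ge2$, with short roots $\pm\epsilon_i$. Then $P_1^+=\{0,\omega_1,\omega_\ell\}$ and $|X|=4$. Translation by any $\pm\epsilon_i$ induces the same involution $S$ of $X$. For $\alpha=\epsilon_i$ we have $k_\alpha=2$ and $h_\alpha=2(\ell-i)+1$. The case $m=1$ occurs for odd $n$ on the two classes in $Q$, and for even $n$ on the two others. In that case $D_p(\nu)=h_\alpha$, because $(\epsilon_i,\beta)\in\Z$ for all roots $\beta$. On an eigenvector of $S$ with eigenvalue $\pm1$, the factor $R_p$ then acts by
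\[
1+\frac{(1-t)\,y}{1-ty^2}=\frac{1-tz}{1-z}\cdot\frac{1+y}{1+ty},\qquad y=\pm t^{\ell-i}q^{n/2}.
\]
The last fraction telescopes over $i$. The product of $(1-tz)/(1-z)$ over all $\alpha>0$ is $\prod_{i=1}^\ell(1-t^{2i}q^n)/(1-tq^n)$. So \eqref{cformula} gives the following.

\begin{corollary}\label{typeB}
For $\gf$ of type $B_\ell$ and $k=1$,
\[
c^{0}_{0}\pm c^{0}_{\omega_1}=\frac{\qp{\mp t^\ell q^{1/2}}}{\prod_{i=1}^\ell\qp{t^{2i}q}},\qquad
c^{\omega_\ell}_{\omega_\ell}=\frac{\qp{-t^\ell q}}{\prod_{i=1}^\ell\qp{t^{2i}q}}.
\]
\qed
\end{corollary}

\subsection{The algebra $A_1^{(1)}$}
Here $X=\Z/2k\Z$ and $\Pi=\cdots R_2R_1$, with
\[
(R_nf)(\nu)=\begin{cases}
\dfrac{1-t^2q^n}{1-tq^n}\,f(\nu)&\text{if }k\mid\nu+n,\\[3mm]
f(\nu)+\dfrac{(1-t)\,q^{nm/k}}{1-tq^n}\,f(\nu-2m)&\text{otherwise},
\end{cases}
\]
where $m$ is the remainder of $\nu+n$ on division by $k$. For $k=2$ these are the matrices of \S\ref{levelone} with $\ell=1$. So the level $2$ formulas of \cite[Theorems 2 and 3]{vis2} are the case $\ell=1$ of corollary \ref{typeB}. For $k=3$ and $t=0$ one finds
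\[
(\Pi\one_0)(0)=1+q^2+2q^3+3q^4+4q^5+\cdots,
\]
the beginning of the vacuum character of the $\Z_3$ parafermions.

Let $\Lambda$ be dominant of level $k\ge1$, and put $r=\min_{i=0,1}(\Lambda,\alpha_i)$. The principal specialization sends both $e^{-\alpha_0}$ and $e^{-\alpha_1}$ to $v$. Viswanath \cite[\S3]{vis2} showed that it takes $e^{-\Lambda}P_\Lambda(t)$ to
\[
\frac{(tv;v^2)_\infty^2\,(tv^2;v^2)_\infty}{(v;v^2)_\infty^2\,(v^2;v^2)_\infty}\cdot\frac{F(t,v)}{W_\Lambda(t)},
\quad\text{where}\quad
F=\sum_{j\in\Z}v^{rj+k\binom j2}\prod_{i=1}^{|j|}\frac{t-v^{2i-1}}{1-tv^{2i-1}} .
\]
He evaluated this as a product in four cases. He also proposed the specializations $t=v^g$, $g$ odd, as a test, and found by computer no other cases up to level $10$. Two of these specializations suffice at all levels.

\begin{proposition}\label{complete}
Suppose that the principal specialization of $e^{-\Lambda}P_\Lambda(t)$ is a finite product of factors $(\pm t^iv^j;v^s)_\infty^{\pm1}$, with $i,j\ge0$, $i+j>0$ and $s>0$. Then $(k,r)$ is one of the four cases $(1,0)$, $(2,0)$, $(2,1)$, $(4,1)$ of \cite{vis2}.
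\end{proposition}

\begin{proof}
Under the hypothesis, $F(v^3,v)$ and $F(v^5,v)$ have no zeros in $|v|<1$. A polynomial in $\Z[v]$ with constant term $1$ and no such zeros has all its zeros on the unit circle. It is therefore palindromic up to sign. We apply this first to
\[
(1+v^2)\,F(v^3,v)=1+v^2-v^{r+1}-v^{k-r+1}.
\]
If $r=0$ this forces $k\le2$, and if $r\ge2$ it forces $k=2r+2$. Next, the polynomial $(1+v^2+v^4)(1+v^4)\,F(v^5,v)$ equals
\[
(1+v^4)\big[1+v^2+v^4-v(1+v^2)(v^r+v^{k-r})\big]+v^{k+2r+4}+v^{3k-2r+4}.
\]
For $r\ge2$ and $k=2r+2$, it has degree $4r+10$ and contains $v^2$ but not $v^{4r+8}$. For $r=1$ it is
\[
1+v^4-v^k-v^{k+2}-v^{k+4}+v^{3k+2}.
\]
This contains $v^3$ but not $v^8$ when $k=3$, and $v^4$ but not $v^{3k-2}$ when $k\ge5$. Only the four listed cases remain.
\end{proof}

\noindent
{\bf Remark 1:} The $2\times2$ blocks of \eqref{R} resemble the local scattering matrices of Kazhdan and Patterson \cite{kazpat}, with the level in place of the degree of the cover. This reflects the metaplectic origin of the operators of \cite{ssv}.

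\medskip
\noindent
{\bf Remark 2:} Formula \eqref{cformula} contains an inverse, so it does not display the positivity of the Kostka-Foulkes polynomials proved in \cite{slofstra}. We have also not treated the twisted affine algebras.

\section{Appendix}
We state here, in our conventions, the results on the DAHA used above. They can be found in Macdonald's book \cite{macbook}, whose $e^\lambda$ is our $e^{-\lambda}$. For $\beta\in Q^\vee$ we also write $\sigma_\beta$ for the translation in $W$, normalized by $\sigma_\theta=r_0r_\theta$. For dominant $\beta$ it has length $2(\beta,\rho)$.

\medskip
\noindent
{\bf (A1)} {\em Duality and the PBW theorem} \cite[\S\S3.5, 4.7]{macbook}. The algebra $\HH$ is isomorphic to the algebra generated by $\cH'$ and elements $Z^b$, for $b=\beta+n$ with $\beta\in Q^\vee$ and $n\in\Z$, subject to $Z^bZ^{b'}=Z^{b+b'}$, $Z^n=q^n$, $\pi Z^b\pi^{-1}=Z^{\pi b}$ and
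\begin{equation}\label{cross2}
T'_iZ^b-Z^{s_ib}T'_i=(\tau-\tau^{-1})\,\frac{Z^b-Z^{s_ib}}{1-Z_i}\qquad(0\le i\le\ell).
\end{equation}
The products $Z^\beta T'(w)$, with $\beta\in Q^\vee$ and $w\in W'$, form a basis. Under the isomorphism,
\[
T'_i=T_i\quad(i\ge1),\qquad T'(\sigma_\gamma)=e^\gamma,\qquad Z^{-\beta}=T(\sigma_{-\beta})
\]
for dominant $\gamma\in P$ and dominant $\beta\in Q^\vee$. In particular,
\begin{equation}\label{Ztheta}
Z^{-\theta}=T(r_\theta)\,T_0,\qquad l(r_\theta)=2(\theta,\rho)-1 .
\end{equation}
The isomorphism is Cherednik's duality anti-isomorphism followed by $*$. Macdonald works with the coweight lattice in place of $Q^\vee$. By the PBW theorem, our two algebras are subalgebras of his that correspond to each other under the duality.

\medskip
\noindent
{\bf (A2)} {\em Bernstein elements} \cite[\S\S3.2--3.3]{macbook}. If $\nu\in P$ and $\sigma_\nu=s_{i_1}\cdots s_{i_L}\pi$ is reduced, then $e^\nu=(T'_{i_1})^{\pm1}\cdots(T'_{i_L})^{\pm1}\pi$ for suitable signs. Conversely, $T'_0$ and each $\pi$ are products of elements $T_i^{\pm1}$ with $i\ge1$ and elements $e^\nu$.

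\medskip
\noindent
{\bf (A3)} {\em Nonsymmetric Macdonald polynomials} \cite[\S5.2]{macbook}. Let $\gamma\in P$ be dominant. The $g\in\K[P]$ satisfying
\[
g\cdot Z^\beta=q^{-(\beta,\gamma)}\,t^{-(\beta,\rho)}\,g\qquad\text{for all }\beta\in Q^\vee
\]
form a line. It is spanned by a polynomial $E_\gamma$, supported on $\gamma-Q^+$, in which $e^\gamma$ has coefficient $1$. By triangularity and pairwise orthogonality of the nonsymmetric Macdonald polynomials,
\[
\ct\big(e^{-\nu}E_\gamma\,\ck\big)=0\quad\text{unless}\quad \nu=\gamma\ \text{ or }\ \nu^+-\gamma\in Q^+\setminus\{0\},
\]
where $\nu^+$ is the dominant weight in $\Wf\nu$. In Macdonald's notation our $E_\gamma$ is $E_{-\gamma}$, and our $(Z^{-\beta})^*$ is $Y^\beta$.

\end{document}
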